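\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\sm}{\setminus}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Chordality, $3$-collapsibility, and the completion of shellings\\ are NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that deciding $3$-collapsibility is NP-complete, which settles the case left open by Tancer. More precisely, for every $d\geq 3$ it is NP-complete to decide whether a complex is $d$-chordal in the sense of Bigdeli and Faridi. This remains so if its Stanley-Reisner ideal comes with linear quotients, and if the complex is one simplicial deletion away from a chordal one.

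We then show that, in every sufficiently large fixed codimension, it is NP-complete to decide whether a partial shelling of a skeleton of a simplex can be completed. Simon's conjecture, disproved in 2026, predicted that the answer is always yes. The same methods give an ideal with componentwise linear quotients but without linear quotients, answering a question of Soleyman Jahan and Zheng.
\end{abstract}

\section*{Introduction}

A graph is chordal if it can be dismantled by deleting simplicial vertices. The deletions can be made greedily, and by Dirac's theorem~\cite{Di} the only obstruction is a chordless cycle. Fr\"oberg~\cite{Fr} proved that these graphs describe the quadratic square-free monomial ideals with linear resolution. Much work has gone into finding a class with the same virtues in higher degree. Bigdeli, Yazdan Pour and Zaare-Nahandi~\cite{BYZ} proposed chordal clutters. Bigdeli and Faridi~\cite{BF} recast them as $d$-chordal complexes, identified them with the $d$-closures that are $d$-collapsible in the sense of Wegner~\cite{We}, and used them to produce componentwise linear ideals.

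Two questions close~\cite{BF}. The first asks whether linear quotients imply chordality. The second asks whether a simplicial deletion always preserves chordality. Both are tied to the conjecture of Simon~\cite{Si} that every partial shelling of a skeleton of a simplex can be completed; see~\cite{BYZ2,Do}. Benedetti and Bolognini~\cite{BB} answered the first question in the negative, and in 2026 Bolognini and Sentinelli~\cite{BS} disproved Simon's conjecture. Counterexamples leave open whether the statements can be repaired: one may still hope to describe which ideals with linear quotients are chordal, which deletions are safe, and which shellings can be completed.

The closest earlier result is due to Tancer~\cite{T}. He showed that $d$-collapsibility can be decided greedily for $d\leq 2$, that the greedy method fails for $d\geq 3$, and that the problem is NP-complete for $d\geq 4$. He left the case $d=3$ open, and to our knowledge it has remained so. Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner~\cite{G} proved that shellability of general complexes is NP-complete. Their theorem says nothing about skeleta of simplices, which are always shellable.

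In this paper we show that none of the three statements has an efficient repair unless $\mathrm{P}=\mathrm{NP}$. Specifically, we:
\begin{itemize}
\item prove that $d$-collapsibility is NP-complete for every $d\geq 3$, already in dimension $d+1$; both bounds are optimal (Theorem~\ref{main1} and Corollary~\ref{dichotomy});
\item prove that, for $d\geq 3$, it is NP-complete to decide $d$-chordality for an ideal given with linear quotients, and to decide whether a given simplicial deletion preserves $d$-chordality (Theorem~\ref{main1});
\item deduce that for $d\geq 3$ there is no analogue of Dirac's description by obstructions, unless $\mathrm{NP}=\mathrm{coNP}$ (Corollary~\ref{dichotomy});
\item prove that completing a partial shelling of a skeleton of a simplex is NP-complete in every sufficiently large fixed codimension (Theorem~\ref{main2});
\item give an ideal in nine variables with componentwise linear quotients and without linear quotients (Theorem~\ref{main3}).
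\end{itemize}

The layout of our reduction, with gadgets for variables and clauses joined by complexes having a single free face, follows~\cite{T}. Our connectors are grown from a complex of Adiprasito, Benedetti and Lutz~\cite{ABL}, and the use of joins with a complex without free edges is borrowed from Matou\v{s}ek and Tancer~\cite{MT}. There are three new ingredients. The first is a variable gadget with only two facets, which works for $d=3$. The second is a set of rules showing that the whole construction is obtained by collapsing a simplex. The third is a proof that a join with a fixed complex lets each variable take only boundedly many values, which allows us to apply the PCP theorem.

\section{Basic definitions}

All complexes are finite. We write $V(\Gamma)$ for the vertex set of $\Gamma$, and $\gen{F_1,\dots,F_m}$ for the complex generated by the sets $F_i$. The complexes $\gen{F}$ and the void complex are called {\bf simplices}. The complex of all subsets of $V$ with at most $k$ elements is $V^{\leq k}$. We abbreviate $F\cup\{v\}$ and $F-\{v\}$ to $F+v$ and $F-v$. The join is denoted by $*$, and $\Gamma\sm E=\{F\in\Gamma : E\not\subseteq F\}$. The Stanley-Reisner ideal $\N(\Gamma)$ is generated by the monomials $\bx_F=\prod_{i\in F}x_i$ with $F\notin\Gamma$, and $\N(I)$ is the complex of a square-free monomial ideal $I$.

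\begin{Definition}[\bf collapsing]
A face $E$ of $\Gamma$ is {\bf free} if it lies in exactly one facet. Equivalently,
\begin{equation}\label{free}
\text{the union of any two faces containing $E$ is a face.}
\end{equation}
We allow $E$ to be empty or a facet. If $E$ is free and $|E|\leq e$, the passage from $\Gamma$ to $\Gamma\sm E$ is an {\bf elementary $e$-collapsing}. The faces used in successive collapsings form a {\bf free sequence}. We say that $\Gamma$ {\bf $e$-collapses} to the resulting complex, and that $\Gamma$ is {\bf $e$-collapsible} if it $e$-collapses to the void complex.
\end{Definition}

A face containing a free face is free. Facets with at most $e$ vertices can be removed at will, so $\Gamma$ is $e$-collapsible as soon as elementary $e$-collapsings remove all its faces with more than $e$ vertices.

\begin{Definition}[\bf chordality, \cite{BF}]
A complex $\Gamma$ on $V$ is a {\bf $d$-closure} if all its minimal nonfaces have $d+1$ elements. A free face $E$ of $\Gamma$ with $|E|=d$ is called {\bf simplicial}, and its {\bf simplicial deletion} is $\Gamma\wr_E=(\Gamma\sm E)\cup\{E\}$. The $d$-closure $\Gamma$ is {\bf $d$-chordal} if successive deletions of simplicial faces that are not facets turn it into $V^{\leq d}$. Such a sequence of faces is a {\bf simplicial order}.
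\end{Definition}

A $d$-closure is determined by its faces with $d+1$ vertices, and as the input of an algorithm it is given by their list. They form a chordal clutter in the sense of~\cite{BYZ} exactly when the $d$-closure is $d$-chordal.

\begin{Theorem}[{\cite[Theorem~3.4]{BF}}]\label{BF}
A $d$-closure is $d$-chordal if and only if it is $d$-collapsible.
\end{Theorem}

A sequence of monomials $u_1,\dots,u_r$ has {\bf linear quotients} if each ideal $(u_1,\dots,u_{j-1}):u_j$ is generated by variables. A monomial ideal has linear quotients if some ordering of its minimal generators does. The next lemma is known; see~\cite{BYZ2,Do}.

\begin{Lemma}\label{dictionary}
For distinct $e$-element subsets $E_1,\dots,E_r$ of $V$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $E_1,\dots,E_r$ is a free sequence of $\gen{V}$.
\item[\rm(ii)] $\bx_{E_1},\dots,\bx_{E_r}$ has linear quotients.
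\item[\rm(iii)] $V-E_1,\dots,V-E_r$ is a shelling of the complex it generates.
\end{itemize}
\end{Lemma}

\begin{proof}
For $E\in\Gamma$ we have $\N(\Gamma\sm E)=\N(\Gamma)+(\bx_E)$. The ideal $\N(\Gamma):\bx_E$ is generated by the nonfaces of $\link_\Gamma(E)$ in $V-E$, so it is generated by variables exactly when this link is a simplex. Hence (i) and (ii) are equivalent. For (iii), see~\cite[Proposition~8.2.5]{HH}.
\end{proof}

\section{Collapsing a simplex}

By Lemma~\ref{dictionary}, linear quotients are produced by collapsing a simplex. Here we collect rules for doing so. All proofs in this section are constructive, and for fixed $e$ they yield the free sequences in polynomial time.

\begin{Lemma}\label{refine}
Suppose that $\Gamma$ $e$-collapses to $\Gamma'$ and $V\supseteq V(\Gamma)$. Then a free sequence of $e$-element sets takes $\Gamma\cup V^{\leq e-1}$ to $\Gamma'\cup V^{\leq e-1}$.
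\end{Lemma}

\begin{proof}
It suffices to treat $\Gamma'=\Gamma\sm E$, where $E$ lies in the unique facet $F$. List the subsets $S$ of $F-E$ with $e-|E|$ elements lexicographically. The monomials $\bx_S$ have linear quotients in this order, so the sets $S$ form a free sequence of $\gen{F-E}$. Hence the sets $E\cup S$ form a free sequence. It removes exactly the faces that contain $E$ and have at least $e$ vertices.
\end{proof}

\begin{Lemma}\label{join}
If $A$ $a$-collapses to $A'$ and $B$ is $b$-collapsible, then $A*B$ $(a+b)$-collapses to $A'*B$.
\end{Lemma}

\begin{proof}
Let $E$ be free in $A$, and let $G_1,\dots,G_r$ collapse $B$ to the void complex. The link of $E$ in $A*B$ is the join of a simplex with $B$. So $E\cup G_1,\dots,E\cup G_r$ is a free sequence taking $A*B$ to $(A\sm E)*B$.
\end{proof}

\begin{Definition}[\bf accessible complex]
For $e\geq1$, a complex $\Gamma$ is {\bf $e$-accessible} if the simplex $\gen{V(\Gamma)}$ $e$-collapses to $\Gamma$.
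\end{Definition}

One may equally start from any larger simplex, by deleting the extra vertices first. An $e$-accessible complex is $e'$-accessible for all $e'\geq e$.

\begin{Lemma}[\bf Rules for accessibility]\label{rules}
Let $e\geq 2$ and $V\supseteq V(\Gamma)$.
\begin{itemize}
\item[\rm(a)] $\Gamma$ is $e$-accessible if and only if a free sequence of $e$-element sets takes $\gen{V}$ to $\Gamma\cup V^{\leq e-1}$. In that case $\Gamma\cup V^{\leq e-1}$ is an $(e-1)$-closure whose ideal has linear quotients.
\item[\rm(b)] If $v$ is a vertex, $\link_\Gamma(v)$ is $(e-1)$-accessible and $\Gamma\sm\{v\}$ is $e$-accessible, then $\Gamma$ is $e$-accessible.
\item[\rm(c)] Simplices are $1$-accessible. Unions of two simplices, and disjoint unions of simplices, are $2$-accessible. Complexes of dimension at most $e-2$ are $e$-accessible. The join of an $e$-accessible complex with a simplex is $e$-accessible.
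\item[\rm(d)] Let $\Gamma=\bigcup_g\Gamma_g$, where any two of the sets $V_g=V(\Gamma_g)$ share fewer than $e$ vertices. If all $\Gamma_g$ and $\bigcup_g\gen{V_g}$ are $e$-accessible, then so is $\Gamma$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) One direction is Lemma~\ref{refine}. For the other, remove the faces outside $\Gamma$ in order of decreasing size. The last assertion follows from Lemma~\ref{dictionary}.

(b) Add $v$ to each member of a free sequence taking $\gen{V-v}$ to $\link_\Gamma(v)$. This takes $\gen{V}$ to $\gen{V-v}\cup(\gen{v}*\link_\Gamma(v))$. Now apply a free sequence taking $\gen{V-v}$ to $\Gamma\sm\{v\}$. Its members are not in $\link_\Gamma(v)$, so no face containing one of them contains $v$, and the sequence remains free.

(c) The first claim is clear. The second follows from (b), by repeatedly deleting a vertex whose link is a simplex. If $\dim\Gamma\leq e-2$, then $\Gamma\cup V^{\leq e-1}$ does not change when $\Gamma$ is replaced by the void complex, so (a) applies. The last claim is Lemma~\ref{join} with $b=0$.

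(d) By (a) we can reach $\bigcup_g\gen{V_g}\cup V^{\leq e-1}$. For each $g$ in turn, apply the sequence that (a) provides for $\Gamma_g$ on $V_g$. An $e$-element subset of $V_g$ lies in no other $V_h$, so these sequences do not interfere.
\end{proof}

\begin{Example}\label{L}
We use the following complex $L$ on $\{1,\dots,7\}$ from~\cite{ABL}, labeled as in~\cite[Remark~6.1]{BF}. Its triangles are in the first row.
\[
\begin{array}{ccccccccccccc}
125&145&256&456&134&236&467&234&136&247&167&237&137\\
12&15&25&45&14&26&46&34&36&47&67&27&37
\end{array}
\]
Each edge in the second row lies in the triangle above it and in no later one. The edge $12$ lies in one triangle, the pairs $35$ and $57$ are not edges, and every other pair lies in at least two triangles.

The complex $L$ is $3$-accessible. Indeed, it arises from $L\cup\gen{1367}$ by collapsing the free face $367$. Delete the vertices $1,5,6$ from this larger complex, in that order. Their links are
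\[
\gen{25,45,34,367},\qquad \gen{26,46},\qquad \gen{23,37,47},
\]
which are $2$-accessible by Lemma~\ref{rules}(b). What remains is the cone $\gen{2}*\gen{34,37,47}$, which is $3$-accessible by Lemma~\ref{rules}(c). So Lemma~\ref{rules}(b) applies.

Let $D$ be two copies of $L$ glued along the edge $12$, as in~\cite{BB}. It has $26$ triangles, each of its edges lies in at least two of them, and it is $3$-accessible by Lemma~\ref{rules}(d).
\end{Example}

\section{Connectors}

From now on $d\geq 3$ is fixed. A {\bf ridge} is a face with $d$ vertices, and a face is {\bf large} if it has more than $d$ vertices. A {\bf peeling} of a pure $d$-dimensional complex is an ordering $Q_1,Q_2,\dots$ of its facets, with ridges $R_j\subset Q_j$, such that $R_j$ lies in no later facet. We say that the peeling {\bf uses} the ridges $R_j$. They form a free sequence that removes all large faces.

\begin{Definition}[\bf connector]
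A {\bf connector} is a pure $d$-dimensional complex with pairwise disjoint distinguished ridges, one {\bf input} and some {\bf outputs}, such that:
\begin{itemize}
\item[(C1)] the input lies in one facet, and every other ridge lies in at least two;
\item[(C2)] some peeling uses the input first and uses no output;
\item[(C3)] the complex is $(d+1)$-accessible.
\end{itemize}
\end{Definition}

\begin{Proposition}\label{connector}
For every $m\geq0$ one can construct, in time polynomial in $m$, a connector with $m$ outputs.
\end{Proposition}

\begin{proof}
We begin with $m=0$. For a nonempty set $A$ of new vertices, let $L_A$ have the facets
\[
(t-1)\cup A\quad\text{for } 1\in t,\qquad\qquad t\cup(A-a)\quad\text{for } 1\notin t,\ a\in A,
\]
where $t$ runs over the triangles of $L$. Take $|A|=d-1$. The ridges of $L_A$ are of three kinds:
\begin{itemize}
\item $(f-1)\cup A$, for an edge $f$ of $L$ containing $1$;
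\item $f\cup(A-a)$, for an edge $f$ not containing $1$;
\item $t\cup(A-a-a')$, for a triangle $t$ not containing $1$.
\end{itemize}
A ridge of the first two kinds lies in exactly one facet for each triangle containing $f$. A ridge of the third kind lies in two facets. So (C1) holds with input $A+2$. For (C2), go through the table in Example~\ref{L}, removing the facets that come from each triangle by ridges that come from the edge below it.

For (C3) we show by induction that $L_A$ is $(|A|+2)$-accessible. If $|A|=1$, then $L_A\cong L$. Otherwise let $a\in A$. The link of $a$ is $L_{A-a}$, and its deletion is $\gen{A-a}*(L\sm\{1\})$, which is $4$-accessible by Lemma~\ref{rules}(c). Now apply Lemma~\ref{rules}(b).

To create outputs we subdivide. Replace a facet $Q$ by the facets $Q-p+z$, $p\in Q$, where $z$ is a new vertex. Old ridges lie in as many facets as before, and new ridges lie in two, so (C1) persists. If $Q$ was peeled by the ridge $R$, peel $R+z$ by $R$, and then $Q-p+z$ by $R-p+z$ for each $p\in R$. Unused ridges stay unused, and the new ridges $Q-p-p'+z$ with $p,p'\in R$ are unused too. Finally, the subdivided complex is obtained by attaching $\gen{Q+z}$ and collapsing the free face $Q$. So (C3) persists, by Lemma~\ref{rules}(b).

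After $d+1$ suitable subdivisions some facet consists of new vertices only. Subdividing it yields an unused ridge of new vertices, which we declare to be an output. Repeat this $m$ times.
\end{proof}

\section{Complexes from labeling problems}\label{construction}

Fix an integer $s$ with $2\leq s\leq(d+1)/2$. A {\bf labeling problem} $\Phi$ has variables $1,\dots,n$, labels $1,\dots,s$, and a nonempty collection of {\bf clauses}. A clause is a nonempty set of at most $d$ {\bf atoms} $(i,\ell)$, where $i$ is a variable and $\ell$ is a label. Lists $\Lambda_1,\dots,\Lambda_n\subseteq[s]$ {\bf satisfy} $\Phi$ if every clause contains an atom $(i,\ell)$ with $\ell\in\Lambda_i$. A labeling $f:[n]\to[s]$ satisfies $\Phi$ if the lists $\{f(i)\}$ do.

We build a complex $K=K(\Phi)$ as a union of {\bf pieces}: one switch for each variable, one book, and several connectors.

\medskip\noindent{\bf Switches.} A switch is the complex $\gen{T+x,\,T+y}$, where $|T|=d+1$ and $x,y\notin T$ are distinct. Its large faces are its two facets, $T$, and the sets
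\[
Q_{z,v}=T-v+z\qquad(z\in\{x,y\},\ v\in T).
\]
Its ridges are the sets $T-v$, and the sets $(T-P)+z$ where $P\subset T$ is a pair. Choose disjoint pairs $P_1,\dots,P_s$ in $T$. We call
\[
H_\ell=(T-P_\ell)+x\qquad\text{and}\qquad S_\ell=(T-P_\ell)+y
\]
the {\bf handle} and the {\bf signal} of the label $\ell$. All other ridges containing $x$ or $y$ are {\bf locked}. In the switch of the variable $i$ we write $H_{i,\ell}$ and $S_{i,\ell}$.

\medskip\noindent{\bf The book.} Take a set $B$ of $d$ vertices and a new vertex $c$ for each clause. The facets of the book are the sets $B+c$. The $d$ ridges of $B+c$ other than $B$ are its {\bf sides}. Assign to each side an atom of the clause, so that every atom of the clause occurs. The switches and the book have disjoint vertex sets, and we call their vertices {\bf basic}.

\medskip\noindent{\bf Cables.} A cable from a ridge $R$ to ridges $R_1,\dots,R_m$ consists of $m+1$ connectors. One of them, the {\bf hub}, has $m$ outputs, and its input is identified with $R$. The others, the {\bf leaves}, have one output each. The input of the $j$th leaf is identified with the $j$th output of the hub, and its output is identified with $R_j$. No other identifications are made. We attach:
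\begin{itemize}
\item for each atom $(i,\ell)$, a cable from $S_{i,\ell}$ to all sides assigned to $(i,\ell)$;
\item a {\bf master cable} from $B$ to all locked ridges of all switches.
\end{itemize}
The inputs and outputs of the connectors are called {\bf ports}.

\begin{Proposition}\label{structure}
The complex $K$ has dimension $d+1$, is constructed in polynomial time, and has the following properties.
\begin{itemize}
\item[\rm(a)] Two pieces share at most $d$ vertices. Each port belongs to exactly two pieces, and every other ridge belongs to one.
\item[\rm(b)] If two large faces belong to different pieces, or are distinct facets of one piece, then their union is not a face.
\item[\rm(c)] $K$ is $(d+1)$-accessible.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) The basic vertices of a connector form one port: the input for a hub, and the output for a leaf. Different connectors have different such ports. The only pieces that share nonbasic vertices are a hub and one of its leaves, and they share one port. They share no basic vertex, because every cable runs between the book and the switches. This proves (a).

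(b) By (a), a large face lies in the vertex set of only one piece. If the union were a face, it would belong to a piece, and both faces would belong to that piece and to no other.

(c) The switches and the book are $2$-accessible by Lemma~\ref{rules}(b,c), and the connectors satisfy (C3). By Lemma~\ref{rules}(d), it remains to consider the union of the full simplices on the vertex sets of the pieces. Delete its nonbasic vertices one at a time. Each lies in at most two pieces, so its link is a union of at most two simplices. A disjoint union of simplices remains. Hence this union is $3$-accessible by Lemma~\ref{rules}(b,c).
\end{proof}

\begin{Proposition}[\bf Labelings give collapsings]\label{complete}
If a labeling $f$ satisfies $\Phi$, then all large faces of $K$ can be removed by a free sequence of ridges that begins with $H_{1,f(1)}$. Each of these ridges lies in a large face when it is used.
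\end{Proposition}

\begin{proof}
By (C2) and Proposition~\ref{structure}(a), a connector can be peeled as soon as its input lies in no large face of another piece. Under the same condition a whole cable can be peeled, the hub first and then the leaves. We proceed in five stages.

1. In the switch of each variable $i$, starting with $i=1$, let $P_{f(i)}=\{a,b\}$. Collapse the ridges $H_{f(i)}$, $T-a$, $T-b$ in this order. None of them is a port. The first removes the large faces $T+x$, $Q_{x,a}$, $Q_{x,b}$. The second then lies only in the facet $T+y$, and removes $T+y$, $T$, $Q_{y,a}$. The third then lies only in the facet $Q_{y,b}$, and removes it. The large faces left in the switch are the $Q_{z,v}$ with $v\notin\{a,b\}$, and none of them contains $S_{f(i)}$.

2. Peel the cables of the atoms $(i,f(i))$.

3. Since $f$ satisfies $\Phi$, every facet of the book now has a free side. Remove these facets, and then peel the master cable.

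4. In each switch, a remaining face $Q_{z,v}$ contains the locked ridge $T-v-a+z$. This ridge is now free, since its leaf and $Q_{z,a}$ are gone. Remove all these faces.

5. Peel the remaining cables.
\end{proof}

We prove the converse in a form that allows a join with an auxiliary complex $\Sigma$. Section~\ref{hard} only needs $\Sigma=\{\emptyset\}$, for which $k=0$ and $q=1$.

\begin{Proposition}[\bf Collapsings give short lists]\label{sound}
Let $\Sigma$ be a pure complex with $q\geq1$ facets of $k$ vertices each, in which every face that is not a facet lies in at least two facets. Let $\ell_0$ be a label, and let $\Gamma$ be a complex with the same large faces as $K\sm H_{1,\ell_0}$. Suppose that a sequence of elementary $(d+k)$-collapsings removes all faces of $\Gamma*\Sigma$ with more than $d+k$ vertices. Then $\Phi$ is satisfied by lists of size at most $q$ with $\Lambda_1\subseteq\{\ell_0\}$.
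\end{Proposition}

\begin{proof}
Number the collapsings $1,2,\dots$. A large face $F$ of $\Gamma$ is {\bf touched} at the first step that removes $F\cup G$ for some facet $G$ of $\Sigma$. The three large faces of $K$ that contain $H_{1,\ell_0}$ count as touched at step $0$. Every large face is eventually touched. Below, ``untouched'' means untouched just before the step under discussion.

Suppose that $F$ is touched at a positive step, which removes $F\cup G$. Write the free face of this step as $E\cup E'$, with $E\subseteq F$ and $E'\subseteq G$. If $E'\neq G$, then $E'$ lies in another facet $G'$ of $\Sigma$. Both $F\cup G$ and $F\cup G'$ are still present and their union is not a face, contrary to~\eqref{free}. Hence $E'=G$ and $|E|\leq d$.

Call a ridge $R$ with $E\subseteq R\subset F$ a {\bf witness} for $F$. At least one witness exists. For each witness $R$ the face $R\cup G$ is free, so by~\eqref{free}:
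\begin{equation}\label{witness}
\begin{array}{c}
\text{if $F_1,F_2$ are untouched large faces containing $R$,}\\
\text{then $F_1\cup F_2\cup G$ is still present, and in particular $F_1\cup F_2\in K$.}
\end{array}
\end{equation}
Say that a connector is touched when the first of its facets is.

\medskip\noindent\emph{Claim 1. Before a connector is touched, all large faces of other pieces that contain its input are touched.}

Consider a witness for the first facet to be touched. By (C1), Proposition~\ref{structure}(b) and~\eqref{witness}, it must be the input. The same two statements then show that no untouched large face of another piece contains the input. This proves Claim 1.

\medskip
In particular, a leaf is touched strictly after its hub. Let $t_0$ be the step at which the hub of the master cable is touched. Before step $t_0$ no locked ridge is a witness, because it lies in two untouched facets of a leaf of the master cable. For an atom $(i,\ell)$, let $\mathcal Q_{i,\ell}$ consist of the four faces $Q_{z,v}$, $v\in P_\ell$, of the $i$th switch. Put
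\[
\Lambda_i=\{\ell : \text{some member of $\mathcal Q_{i,\ell}$ is touched before step } t_0\}.
\]

\noindent\emph{Claim 2. These lists satisfy $\Phi$.}

By Claim 1, each facet $B+c$ of the book is touched before $t_0$. At that step $B$ lies in an untouched facet of the master hub, so $B$ is not a witness. Hence some side is a witness; let $(i,\ell)$ be its atom. This side lies in two facets of a leaf, so that leaf was touched earlier. The hub of $(i,\ell)$ was touched earlier still. By Claim 1, so were the faces $Q_{y,v}$ with $v\in P_\ell$, since they contain $S_{i,\ell}$. Thus $\ell\in\Lambda_i$.

\medskip\noindent\emph{Claim 3. Let $\ell\in\Lambda_i$ with $(i,\ell)\neq(1,\ell_0)$. Then for some facet $G$ of $\Sigma$, the face $(T+x)\cup G$, taken in the $i$th switch, is removed by a step whose free face is $H_{i,\ell}\cup G$.}

Consider the first step at which a member $Q_{z,v}$ of $\mathcal Q_{i,\ell}$ is touched. It is a positive step before $t_0$. Write its free face as $E\cup G$. We go through the ridges of $Q_{z,v}$, using~\eqref{witness}.
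\begin{itemize}
\item The ridge $T-v$ is not a witness. It lies in the untouched faces $Q_{x,v}$ and $Q_{y,v}$, whose union is not a face.
\item A ridge $T-v-w+z$ with $w\notin P_\ell$ is locked, so it is not a witness.
\item If $z=y$, the signal $S_{i,\ell}$ is not a witness. It lies in $Q_{y,v}$ and in a facet of the hub of $(i,\ell)$, which is untouched by Claim 1.
\end{itemize}
So $z=x$, and $H_{i,\ell}$ is the only witness. This forces $E=H_{i,\ell}$, since a smaller $E$ would have at least two witnesses. The handle lies in both untouched faces $Q_{x,w}$, $w\in P_\ell$, and their union is $T+x$. By~\eqref{witness} the face $(T+x)\cup G$ is still present, and this step removes it. This proves Claim 3.

\medskip
In the first switch $T+x$ is not a face of $\Gamma$, so $\Lambda_1\subseteq\{\ell_0\}$. In any other switch, each of the $q$ faces $(T+x)\cup G$ is removed only once, so $|\Lambda_i|\leq q$.
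\end{proof}

\section{The complexity of $d$-collapsing and $d$-chordality}\label{hard}

\begin{Theorem}[\bf Chordality is NP-complete]\label{main1}
For every fixed $d\geq3$, each of the following problems is NP-complete.
\begin{itemize}
\item[\rm(a)] Given a complex of dimension $d+1$, decide whether it is $d$-collapsible.
\item[\rm(b)] Given a square-free monomial ideal $I$ generated in degree $d+1$, together with an ordering of its generators with linear quotients, decide whether $\N(I)$ is $d$-chordal.
\item[\rm(c)] Given a $d$-closure $\Gamma$, a simplicial order of $\Gamma$, and a simplicial face $E$, decide whether $\Gamma\wr_E$ is $d$-chordal.
\end{itemize}
\end{Theorem}

\begin{proof}
The certificates are free sequences and simplicial orders. They consist of distinct sets with at most $d$ elements, so they have polynomial length. A ridge of a $d$-closure is simplicial exactly when it forms a face together with all the vertices that extend it, and this can be read from the faces with $d+1$ vertices. So the three problems are in NP.

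We reduce from 3-SAT. Given a formula $\varphi$, introduce a new variable $w$. Replace each clause $\lambda_1\vee\lambda_2\vee\lambda_3$ by the two clauses
\[
\lambda_1\vee\lambda_2\vee u,\qquad\qquad \neg u\vee\lambda_3\vee w,
\]
with a new variable $u$ for each clause. The new formula is satisfied by making $w$ and every $u$ true. It can be satisfied with $w$ false if and only if $\varphi$ is satisfiable. Regard it as a labeling problem $\Phi$ with the $s=2$ labels \emph{true} and \emph{false}, and with $w$ as the first variable. Put
\[
K=K(\Phi),\qquad V=V(K),\qquad E=H_{1,\mathit{false}},\qquad \Gamma=K\cup V^{\leq d}.
\]
The ridge $E$ is free in $K$, and $\Gamma\wr_E=(K\sm E)\cup V^{\leq d}$.

We claim that any complex with the same large faces as $K\sm E$ is $d$-collapsible if and only if $\varphi$ is satisfiable. If $\varphi$ is satisfiable, use the sequence of Proposition~\ref{complete} without its first member $E$. Whether a ridge of a large face is free depends only on the large faces, so this sequence applies. Conversely, Proposition~\ref{sound} with $\Sigma=\{\emptyset\}$ gives satisfying lists of size at most one in which $w$ is not true. They extend to a satisfying assignment with $w$ false. The claim, applied to $K\sm E$, proves (a).

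By Proposition~\ref{structure}(c), both $K$ and $K\sm E$ are $(d+1)$-accessible. By Lemma~\ref{rules}(a), both $\Gamma$ and $\Gamma\wr_E$ are $d$-closures, and we can compute an ordering with linear quotients for $I=\N(\Gamma\wr_E)$. The claim and Theorem~\ref{BF} now prove (b). Proposition~\ref{complete}, applied to an assignment with $w$ and every $u$ true, supplies a simplicial order of $\Gamma$. This proves (c).
\end{proof}

For $d\geq4$, the NP-completeness of $d$-collapsibility without the further restrictions is Tancer's theorem. Combined with his result for $d\leq 2$, Theorem~\ref{main1} gives a complete classification.

\begin{Corollary}[\bf The dichotomy]\label{dichotomy}
Fix $d\geq1$.
\begin{itemize}
\item[\rm(a)] Every simplicial deletion from every $d$-chordal $d$-closure is $d$-chordal if and only if $d\leq 2$.
\item[\rm(b)] Chordality of $(d+1)$-uniform clutters is decidable in polynomial time for $d\leq2$, and is NP-complete for $d\geq3$.
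\item[\rm(c)] For fixed $r$, the $d$-collapsibility of $r$-dimensional complexes is decidable in polynomial time if $d\leq 2$ or $r\leq d$, and is NP-complete otherwise.
\item[\rm(d)] If $d\geq3$ and $\mathrm{NP}\neq\mathrm{coNP}$, the $d$-chordal $d$-closures cannot be characterized by the absence of obstructions that have polynomial size and can be verified in polynomial time.
\end{itemize}
\end{Corollary}

\begin{proof}
For $d\leq2$, every elementary $d$-collapsing of a $d$-collapsible complex is $d$-collapsible~\cite{T}. With Theorem~\ref{BF}, this gives the positive statements for $d\leq2$. If $r\leq d$, a large face can be removed exactly when it has a ridge in no other large face. This property survives the removal of other large faces, so the greedy algorithm is again correct.

The statements for $d\geq3$ follow from Theorem~\ref{main1} and its proof. For (a), take $\varphi$ unsatisfiable. For (c) with $r>d+1$, add a disjoint $r$-dimensional simplex. A characterization as in (d) would place an NP-complete problem in coNP.
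\end{proof}

\section{Applications to shellings and monomial ideals}

\subsection{Completing a shelling}

Consider the skeleton of the simplex on $n$ vertices whose facets are the sets with $n-e$ elements. A {\bf partial shelling} is a sequence of these facets that is a shelling of the complex it generates. It can be {\bf completed} if it is an initial segment of a shelling of the whole skeleton. By Lemma~\ref{dictionary}, this means that a sequence of square-free monomials of degree $e$ with linear quotients extends to such an ordering of all square-free monomials of degree $e$.

For this problem we need a complex that is $e$-accessible and whose $e$-collapsibility is hard to decide, with the same $e$. The complexes of Section~\ref{hard} miss this by one, and a join with $D$ closes the gap. The join lets each variable take up to $26$ labels. We therefore start from the following consequence of the PCP theorem~\cite{ALMSS} and the parallel repetition theorem~\cite{Raz}.

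\begin{Theorem}[\cite{ALMSS,Raz}]\label{PCP}
For every $\varepsilon>0$ there is $s\geq2$ with the following property. Consider instances consisting of variables with values in $[s]$, and constraints $(f(i),f(j))\in\Pi$ with $i\neq j$ and $\Pi\subseteq[s]^2$. It is NP-hard to distinguish instances in which some labeling $f$ satisfies all constraints from instances in which every labeling satisfies at most an $\varepsilon$-fraction of them.
\end{Theorem}

\begin{Theorem}[\bf Completing a shelling is NP-complete]\label{main2}
There is a constant $e_0$ such that the following problem is NP-complete for every fixed $e\geq e_0$. Given $n$ and a partial shelling of the $(n-e-1)$-dimensional skeleton of the simplex on $n$ vertices, decide whether it can be completed.
\end{Theorem}

\begin{proof}
The skeleton has $\binom ne$ facets, so the problem is in NP. Take $s$ from Theorem~\ref{PCP} for some $\varepsilon<26^{-2}$. Let $e\geq e_0=2s+4$, and put $d=e-3\geq 2s+1$.

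Consider an instance of Theorem~\ref{PCP}, with its variables numbered from $2$. For each constraint, the condition
\begin{equation}\label{listcondition}
(\Lambda_i\times\Lambda_j)\cap\Pi\neq\emptyset
\end{equation}
is a monotone Boolean function of the $2s$ atoms of $i$ and $j$. It is therefore a conjunction of at most $2^{2s}$ disjunctions of these atoms. Introduce a new variable $1$, and add the atom $(1,1)$ to every disjunction. The resulting clauses have at most $d$ atoms, and form a labeling problem $\Phi$. Put
\[
K=K(\Phi),\qquad K'=K\sm H_{1,2},\qquad M=K'*D,
\]
with $D$ as in Example~\ref{L}.

\medskip\noindent\emph{The complex $M$ is $e$-accessible.} Every labeling with $f(1)=1$ satisfies $\Phi$, so $K$ is $d$-collapsible by Proposition~\ref{complete}, with an explicit free sequence. Also $K$ is $(d+1)$-accessible. The complex $D$ is $3$-accessible, and it is $3$-collapsible because it has dimension $2$. Three applications of Lemma~\ref{join} give collapses
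\[
\gen{V(K)}*\gen{V(D)}\ \searrow\ K*\gen{V(D)}\ \searrow\ K*D\ \searrow\ K'*D.
\]
Their free faces have at most $d+1$, $3+d$ and $d+3$ vertices respectively. The second collapse uses the $d$-collapsibility of $K$, and the third uses the $3$-collapsibility of $D$.

Let $U=V(K)\cup V(D)$. By Lemma~\ref{refine} we obtain, in polynomial time, a free sequence of $e$-element sets taking $\gen{U}$ to $M\cup U^{\leq e-1}$. By Lemma~\ref{dictionary}, their complements form a partial shelling. It can be completed if and only if a free sequence of $e$-element sets removes all faces of $M$ with at least $e$ vertices.

\medskip\noindent\emph{Suppose that all constraints can be satisfied.} Then $\Phi$ is satisfied by a labeling with $f(1)=2$, so $K'$ is $d$-collapsible by Proposition~\ref{complete}. By Lemma~\ref{join}, $M$ is $e$-collapsible. By Lemma~\ref{refine}, the partial shelling can be completed.

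\medskip\noindent\emph{Suppose that the partial shelling can be completed.} Apply Proposition~\ref{sound} with $\Sigma=D$, $k=3$ and $q=26$. We obtain lists of size at most $26$ that satisfy $\Phi$, with $1\notin\Lambda_1$. Hence~\eqref{listcondition} holds for every constraint. Choose a label from each nonempty list, uniformly and independently. Each constraint is satisfied with probability at least $26^{-2}$, so some labeling satisfies more than an $\varepsilon$-fraction of them.
\end{proof}

\subsection{Componentwise linear quotients}

Chordality is defined one degree at a time, and so is componentwise linearity. The complex $L$ shows that linear quotients cannot be tested in this way.

Write $I_{\gen j}$ for the ideal generated by the elements of degree $j$ in $I$. A monomial ideal has {\bf componentwise linear quotients} if every nonzero $I_{\gen j}$ has linear quotients. Soleyman Jahan and Zheng~\cite{SZ} proved that linear quotients imply this property, and asked whether the converse holds. We use two of their lemmas about a monomial ideal $J$ with linear quotients. First, some ordering of its generators by increasing degree has linear quotients. Second, $\mathfrak mJ$ has linear quotients, where $\mathfrak m$ is the ideal of all variables.

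\begin{Theorem}[\bf Linear quotients are not a componentwise property]\label{main3}
In the variables $x_1,\dots,x_7,u,v$, let
\[
I=(\bx_t : t\subset[7],\ |t|=3,\ t\notin L)+(uv\,\bx_f : f\subset[7],\ |f|=2,\ f\neq 12).
\]
Then $I$ has componentwise linear quotients, but does not have linear quotients.
\end{Theorem}

\begin{proof}
The ideal $I_{\gen3}$ has linear quotients because $L$ is $3$-accessible.

The square-free monomials of degree $4$ outside $I$ correspond to the facets of
\[
\Gamma=(\gen{u}*L)\cup(\gen{v}*L)\cup\gen{\{u,v,1,2\}}.
\]
The link of $u$ is $L\cup\gen{\{v,1,2\}}$, which is $3$-accessible by Lemma~\ref{rules}(b) applied to $v$. The deletion of $u$ is $\gen{v}*L$, which is $3$-accessible by Lemma~\ref{rules}(c). So $\Gamma$ is $4$-accessible, and the square-free monomials of degree $4$ in $I$ have an ordering with linear quotients.

After them list, in any order, the other generators of $I_{\gen4}$. These are the monomials $x_i\bx_t$, where $\bx_t$ is a cubic generator and $i\in t$. The colon ideal at $x_i\bx_t$ contains every variable $z$ not dividing $\bx_t$, since $z\bx_t$ comes earlier. An earlier generator involving none of these variables is some $x_j\bx_t$, and it contributes the variable $x_j$. So $I_{\gen4}$ has linear quotients, and hence so does $I_{\gen j}=\mathfrak m^{j-4}I_{\gen4}$ for $j>4$.

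Suppose that $I$ has linear quotients, with the cubic generators first. Let $uv\,\bx_f$ be the first generator for which $f$ is an edge of $L$, and let $J$ be generated by its predecessors. These are the cubics, and possibly $uvx_3x_5$ and $uvx_5x_7$. Since $f\neq12$, there are two triangles $f+p$ and $f+p'$ in $L$. Then neither $x_p$ nor $x_{p'}$ lies in $J:uv\,\bx_f$. By the table in Example~\ref{L}, the complex $L$ does not contain the boundary of a tetrahedron, so $x_px_{p'}$ lies in $J:uv\,\bx_f$. This colon ideal is therefore not generated by variables, a contradiction.
\end{proof}

\section{Further questions and remarks}

\begin{Remark}
Our hardness results concern chordality, not linear resolution. The ideals in Theorem~\ref{main1}(b) have linear quotients, and hence linear resolution over every field, whatever the formula $\varphi$ is. So for $d\geq3$ the difficulty of finding a simplicial order is present even among ideals whose linear resolution is already certified.
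\end{Remark}

\begin{Question}
The constant $e_0$ in Theorem~\ref{main2} comes from Theorem~\ref{PCP}, and we have made no attempt to compute it. What is the smallest $e$ for which completing a partial shelling is NP-complete?
\end{Question}

\begin{Question}
All the complexes $K(\Phi)$ are $(d+1)$-collapsible, so Theorem~\ref{main1} separates only two consecutive values. Is it NP-hard, for every fixed $k>3$, to distinguish $3$-collapsible complexes from complexes that are not $k$-collapsible?
\end{Question}

\end{document}
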